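\documentclass[aps,prl,amsmath,amssymb,preprint]{revtex4}

\begin{document}
\title{Proof of van der Waals Universality for Three Bosons near Broad Feshbach Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that van der Waals universality for two identical bosons implies van der Waals universality for three. In the limit of deep potentials and broad Feshbach resonances, the three-atom propagator, averaged over an arbitrarily narrow range of magnetic field, depends only on the scattering length in van der Waals units. The proof allows for all partial waves, deeply bound dimers, spin exchange, and short-range three-body forces of any strength. The averaged amplitudes that define the Efimov three-body parameter and the decay parameter are therefore the same for all resonances and species in this limit.
\end{abstract}

\maketitle

Ultracold collisions owe their simplicity to a separation of scales. Chemical forces act at distances far below the van der Waals length $r_{\rm vdW}$, and a slow pair of atoms remembers them only through one phase. Together with the $-C_6/r^6$ tail, this phase fixes the scattering length $a$ and the near-threshold dimer spectrum \cite{Gao}. It is not evident that three atoms should be equally forgetful. They can gather in a small volume, where they feel strong nonadditive forces \cite{Soldan}.

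In Efimov's zero-range theory \cite{Efimov,Braaten}, such encounters are described by the amplitude with which a hyperradial wave returns from short distances. Its phase is the three-body parameter (3BP), usually quoted as the scattering length $a_-$ at which a trimer meets the three-atom threshold. Its modulus $e^{-2\eta_-}$ defines the decay parameter $\eta_-$. Zero-range theory predicts neither of them, and model calculations suggested that the 3BP could change strongly from one Feshbach resonance to the next \cite{DIncao}.

Berninger \emph{et al.} \cite{Berninger} found instead that four Efimov resonances in cesium are compatible with one value, $a_-=-9.5(4)\,\bar a$, where $\bar a\approx0.956\,r_{\rm vdW}$. Hyperspherical calculations by Wang \emph{et al.} \cite{Wang} traced this behavior to a three-body barrier. For potentials with up to ten $s$-wave levels they obtained $a_-\approx-9.7\,r_{\rm vdW}$ within about 15\%, and they cautioned that short-range effects could survive even with very many levels. Related conclusions came from separable and two-channel models \cite{Naidon} and from multichannel calculations \cite{WangJulienne}. Numerical studies indicate that attractive power-law potentials need no three-body counterterm \cite{Odell}, and analytic results exist where the problem reduces to one radial equation \cite{Ohishi}. Narrower resonances show clear deviations \cite{Chapurin}, and inelastic processes are generally regarded as nonuniversal \cite{Berninger,Kersbergen}. To our knowledge, it has not been shown that universality becomes exact in any limit of the full three-body problem with a van der Waals tail.

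In this Letter, we prove that it becomes exact for deep potentials and broad resonances, once amplitudes are averaged over an arbitrarily small range of magnetic field. No barrier is invoked. A Lorentzian average is equivalent to a complex field, which makes every close pair collision partly absorbing. Three atoms can reach a common point without such collisions only along special orbits, and these are too unstable to carry a quantum state. The use of complex parameters for singular potentials goes back to Nelson \cite{Nelson}. Our treatment of the triple collision builds on McGehee's scaled flow \cite{McGehee}, and on work by Herbst and Skibsted and by Hassell, Melrose, and Vasy on unstable channels of smooth homogeneous potentials \cite{Herbst}.

Our system consists of three identical bosons with finitely many internal states, prepared in the state $|0\rangle$. We set $\hbar=m=C_6=1$, so that the unit of length is $2r_{\rm vdW}$. For a chosen pair, $\mathbf r$ is the separation and $\boldsymbol\rho$ is $2/\sqrt3$ times the vector from its center to the third atom. The hyperradius is $R=(r^2+\rho^2)^{1/2}$, and $r_1,r_2,r_3$ are the three pair distances. We consider a sequence of Hamiltonians on $\mathbb R^6$,
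\begin{equation}
H_N(b)=-\Delta+\sum_{\rm atoms}(Z_N+bZ_N')+\sum_{j=1}^3\,[V_N(r_j)+bV_N'(r_j)]+W_N ,
\end{equation}
where the scaled magnetic field $b$ runs over an interval $I$. The internal energies $Z_N$ and $Z_N'$ are real symmetric matrices that annihilate $|0\rangle$, with $Z_N'\ge0$ and with $Z_N+bZ_N'\ge0$ on $I$. The pair potentials are real symmetric matrices in the internal states of the pair. We take $V_N$ bounded below and bounded outside every neighborhood of $r=0$, and $V_N'$ bounded and nonnegative. The three-body force $W_N$ is any bounded self-adjoint operator, possibly nonlocal and spin dependent. All terms respect the Bose symmetry, and none of the bounds needs to be uniform in $N$.

We make two assumptions. The first says that everything except the van der Waals tail has vanishing range. For every $\delta>0$,
\begin{equation}\label{A}
\sup_{r\ge\delta}\big(\|V_N(r)+r^{-6}\|+\|V_N'(r)\|\big)\to0,\qquad \|W_N\,1_{R>\delta}\|\to0 .
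\end{equation}

The second assumption concerns two atoms only. The zero-energy radial solutions for $L^{(2)}=-\Delta_{\mathbf r}-r^{-6}$ are Hankel functions, which we normalize as
\[
f_l^\pm(r)=r^{1/2}e^{\pm i/(2r^2)}\,[1+O(r^2)] .
\]
The wave $f_l^+$ falls into the origin and $f_l^-$ emerges from it. Let $L^{(2)}_w$ be the operator with boundary behavior $f_l^++wf_l^-$ in all even partial waves \cite{Case}. It is self-adjoint for $|w|=1$, and the large-$r$ form of $f_0^\pm$ gives
\begin{equation}\label{wa}
w=e^{3\pi i/4}\,\frac{a/\bar a-1+i}{a/\bar a-1-i}.
\end{equation}
We assume that the pair Hamiltonian $H_N^{(2)}(b)$ satisfies
\begin{equation}\label{B}
[H^{(2)}_N(b)-i]^{-1}f\to[L^{(2)}_{w(b)}-i]^{-1}f
\end{equation}
for almost every $b\in I$ and every even square-integrable $f$ in the channel $|00\rangle$. Here $|w(b)|=1$, and $w(b)$ is not almost everywhere constant. This says that the $l$-independent quantum-defect theory of Ref.~\cite{Gao} becomes exact, which is what we mean by deep potentials and broad resonances. Lennard-Jones potentials with a shrinking core provide examples, as do coupled singlet and triplet potentials with a large hyperfine splitting \cite{examples}.

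Our main result is the following. \emph{There are contraction semigroups $T_w(\tau)$, analytic in $|w|<1$ and determined by the potential $-r^{-6}$ alone, such that every sequence obeying Eqs.~(\ref{A}) and (\ref{B}) satisfies}
\begin{equation}\label{main}
\lim_{N\to\infty}\Big\|\int_I\vartheta(b)\,\big[e^{-i\tau H_N(b)}-T_{w(b)}(\tau)\big]\psi\,db\,\Big\|=0 .
\end{equation}
\emph{This holds for every time $\tau\ge0$, every integrable weight $\vartheta$, and every bosonic state $\psi$ in the channel $|000\rangle$.} On the unit circle $T_w$ denotes the radial limit, which exists at $w(b)$ for almost every $b\in I$. By Eq.~(\ref{wa}), it depends on the atoms only through $a/\bar a$.

To construct $T_w$, we write $L=-\Delta-U$ with $U=\sum_jr_j^{-6}$. Let $\mathcal D$ be spanned by two kinds of functions. The first are smooth and have compact support away from the three collision planes $r_j=0$. The second have the form $\zeta(r)f_l^\pm(r)Y_{lm}(\hat{\mathbf r})g(\boldsymbol\rho)$, with real spherical harmonics. Here $\zeta$ and $g$ are smooth with compact support, $\zeta=1$ near zero, and the support of the product meets only one plane. Collecting the coefficients $Y_{lm}g$ of $f_l^\pm$ defines the amplitudes $A^\pm\phi$, which lie in three copies of $L^2(S^2\times\mathbb R^3)$. Green's formula gives
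\begin{equation}\label{flux}
{\rm Im}\langle\phi,L\phi\rangle=\|A^-\phi\|^2-\|A^+\phi\|^2 .
\end{equation}
The subspace $\mathcal D_0$ with $A^-\phi=0$ describes fully absorbing pair collisions. The core of our proof is the statement that, for $\gamma={\rm Im}\,z>0$ and $u\in L^2(\mathbb R^6)$,
\begin{equation}\label{unique}
\int u\,(L-z)\phi=0\ \text{ for all }\phi\in\mathcal D_0\quad\Longrightarrow\quad u=0 .
\end{equation}
All test functions vanish near $R=0$, so this means that no boundary condition is needed at the triple collision. We first derive Eq.~(\ref{main}) from this statement and then prove it.

With $F=(L-z)\phi$, Eq.~(\ref{flux}) implies
\[
\tfrac12\gamma\|\phi\|^2+\|A^+\phi\|^2\le\|A^-\phi\|^2+\|F\|^2/(2\gamma).
\]
By Eq.~(\ref{unique}), the pairs $(F,A^-\phi)$ are dense. Hence there are unique bounded operators with $\phi=GF+KA^-\phi$ and $A^+\phi=JF+SA^-\phi$, and $\|S\|\le1$. For $|w|<1$, let $L_w$ act on the limits of those sequences in $\mathcal D$ for which $\phi$, $L\phi$, and $A^\pm\phi$ converge and $A^-\phi-wA^+\phi\to0$. This operator is densely defined and dissipative, and
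\begin{equation}\label{res}
(L_w-z)^{-1}=G+wK(1-wS)^{-1}J .
\end{equation}
It therefore generates a contraction semigroup $T_w(\tau)=e^{-i\tau L_w}$, which is analytic in $w$.

We next continue Eq.~(\ref{B}) to ${\rm Im}\,b<0$, using standard properties of bounded analytic functions \cite{analysis}. Since $m_N=\partial_bH_N^{(2)}\ge0$, the left side is analytic there and bounded by $\|f\|$. By the two-constants theorem, convergence on $I$ implies convergence in the half plane, and the limit has the given boundary values. In each partial wave the right side is a nonconstant fractional linear function of $w$. Thus $w(b)$ extends meromorphically, and Eq.~(\ref{B}) persists by uniqueness of boundary values. The limit is dissipative, so $|w(b)|\le1$. The maximum principle then gives $|w(b)|<1$.

Now fix such a $b$ with ${\rm Re}\,b\in I$, and write $w=w(b)$. For $\varphi=\zeta\,(f_l^++wf_l^-)Y_{lm}$ with even $l$, define
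\[
\varphi_N=\zeta_1[H_N^{(2)}(b)-i]^{-1}(L^{(2)}-i)\varphi ,
\]
where the cutoff $\zeta_1$ equals one near the support of $\zeta$. Then $\varphi_N\to\varphi$ and $H_N^{(2)}(b)\varphi_N\to L^{(2)}\varphi$. The commutator with $\zeta_1$ tends to zero by the interior gradient estimate, which is uniform because the internal energies have nonnegative real part. Taking imaginary parts gives
\begin{equation}\label{diss}
|{\rm Im}\,b|\,\|m_N^{1/2}\varphi_N\|^2\to1-|w|^2 ,
\end{equation}
and different partial waves remain orthogonal.

Any bosonic $\phi\in\mathcal D$ is a function of the first kind plus finitely many terms $\varphi g+\bar\varphi g'$. The $g'$ are the components of $(A^-\phi-wA^+\phi)/(1-|w|^2)$. We take $\zeta$ and $\zeta_1$ narrow enough to avoid the other planes, and replace $\varphi,\bar\varphi$ by $\varphi_N,\bar\varphi_N$ to obtain $\phi_N\to\phi$. Equation~(\ref{A}) and the reality of the pair interaction give
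\[
[H_N(b)-z]\phi_N=(L-z)\phi+2i\,{\rm Im}\,b\sum m_N\bar\varphi_Ng'+o(1).
\]
The three-body force has dropped out, because $\phi_N$ vanishes in a fixed ball around $R=0$. Dissipativity bounds $[H_N(b)-z]^{-1}$ by $1/\gamma$, and it bounds $[H_N(b)-z]^{-1}m_N^{1/2}$ by $(\gamma|{\rm Im}\,b|)^{-1/2}$. With Eq.~(\ref{diss}) we obtain
\begin{equation}
\limsup_N\big\|[H_N(b)-z]^{-1}(L-z)\phi-\phi\big\|\le C\,\|A^-\phi-wA^+\phi\| ,
\end{equation}
where $C$ depends only on $\gamma$ and $w$.

By the definition of $L_w$, the resolvents thus converge strongly to Eq.~(\ref{res}). The Trotter-Kato theorem \cite{analysis} yields
\begin{equation}\label{complex}
e^{-i\tau H_N(b)}\psi\to T_{w(b)}(\tau)\psi ,
\end{equation}
and Vitali's theorem extends this to all ${\rm Im}\,b<0$, locally uniformly. Both sides are bounded analytic functions of $b$, hence Lorentzian averages of their boundary values. By the theorems of Fatou and Lindel\"of, the boundary value on the right is the radial limit of $T_w\psi$ for almost every $b\in I$. Since Lorentzians span a dense subspace of $L^1(\mathbb R)$, Eq.~(\ref{main}) follows.

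It remains to prove Eq.~(\ref{unique}). Let $u$ satisfy its hypothesis. Away from the planes, $u$ is a smooth solution of $(L-z)u=0$. We proceed in four steps: we bound $u$ near pair collisions, show that these collisions emit nothing, exclude waves expanding from $R=0$, and finally balance the flux.

The first step uses a multiplier of the radiation-condition type \cite{Ikebe}. Near one plane, write $U=r^{-6}+U_*$, $\tilde\phi=e^{-i/(2r^2)}\phi$, and $D=r\partial_r-\frac12$. The equation $L\phi=F$ becomes
\[
(-\Delta+2ir^{-4}D-U_*)\tilde\phi=\tilde F .
\]
Let $\phi\in\mathcal D_0$ be supported in $r\le d\le1$, away from the other planes. We take the real part of the scalar product with $D\tilde\phi$ and the imaginary part of that with $r\tilde\phi$. No boundary terms arise, since $\tilde\phi$ is $r^{1/2}$ times a smooth function of $(r,\hat{\mathbf r},\boldsymbol\rho)$. The results are
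\begin{align*}
\|\nabla_r\tilde\phi\|^2+2\|\nabla_\rho\phi\|^2&=-{\rm Re}\langle D\tilde\phi,\tilde F\rangle+\int(2U_*+\tfrac12r\partial_rU_*)|\phi|^2,\\
\|r^{-3/2}\phi\|^2&={\rm Im}\langle\tilde\phi,\partial_r\tilde\phi\rangle-{\rm Im}\langle r\phi,F\rangle .
\end{align*}
Hardy's inequality gives $\|r^{-1}D\tilde\phi\|\le2\|\nabla_r\tilde\phi\|$. The second identity gives $d^{-3}\|\phi\|\le d^{-3/2}\|r^{-3/2}\phi\|\le\|\nabla\tilde\phi\|+\|rF\|$. If $d^6|2U_*+\frac12r\partial_rU_*|\le\frac1{16}$, the potential term can be absorbed, and
\begin{equation}\label{tube}
\|\nabla\tilde\phi\|+d^{-3/2}\|r^{-3/2}\phi\|\le C\|rF\| .
\end{equation}

Before applying this to $u$, we must establish its regularity. Let $v=\zeta(r)g(\boldsymbol\rho)u$ and $F=(-\Delta-r^{-6})v$, and take the Fourier transform in $\boldsymbol\rho$ with wave vector $\mathbf k$. Then $(L^{(2)}+k^2)\hat v=\hat F\in L^2$, and each partial wave of $\hat v$ has vanishing Wronskian with $f_l^+$ at $r=0$. By Weyl's limit-circle theory \cite{Case}, $\hat v$ is a graph-norm limit of infalling test functions. The first identity above, with $U_*=0$, thus gives $k\|\hat v\|\le\|r\hat F\|$. Pairing the equation with $r^6\hat v$ gives
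\[
k^2\|r^3\hat v\|^2\le C\|\hat v\|^2+\|r^3\hat F\|\,\|r^3\hat v\| .
\]
Hence $\|r^3\hat v\|\le Ck^{-2}\|r\hat F\|$, and $\|r\hat v\|\le Ck^{-4/3}\|r\hat F\|$ by H\"older's inequality.

Near the plane, $F$ contains at most one $\boldsymbol\rho$ derivative of $u$. Each use of the last bound therefore gains one third of a derivative for $ru$. After three rounds $rF\in L^2$, which gives $\nabla_\rho u\in L^2$ locally and hence $F\in L^2$. We can now truncate $v$ in $l$ and $k$, approximate it by products, and restore compact support with a larger cutoff, whose commutator is controlled by the same bounds. This shows that $v$ lies in the graph closure of $\mathcal D_0$.

For a quantitative bound, let $n$ be the $L^2$ norm of $u$ on $\epsilon/16<R<16\epsilon$, with $\epsilon\le1$. Interior estimates on balls of radius of order $r^3$ give $\|r^3\nabla u\|\le Cn$ near the plane, in a slightly smaller shell. We apply Eq.~(\ref{tube}) to $\zeta g^3u$, where $d$ is a small fixed multiple of $\epsilon$ and the cutoffs vary on the scale $\epsilon$. Put $n_1=\|\zeta g^3\nabla_\rho u\|$. H\"older's inequality gives $\|r\zeta g^2\nabla_\rho u\|\le Cn_1^{2/3}n^{1/3}$, so that $n_1\le C\epsilon^{-3}n+C\epsilon^{-1}n_1^{2/3}n^{1/3}$. In the region $\epsilon/4<R<8\epsilon$, $r<d/2$, it follows that
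\begin{equation}\label{tube2}
\|\nabla_\rho u\|\le C\epsilon^{-3}n,\qquad\|r^{-3/2}u\|\le C\epsilon^{-3/2}n .
\end{equation}
The same argument in cells of unit size shows that, at large $R$, $\nabla_\rho u$ is square integrable in tubes of fixed width around the planes. The full gradient is square integrable outside these tubes.

The second step takes place in phase space. Let $\omega\in S^5$ be the hyperangle, and put $t=R^{-2}$ and $\tilde U(\omega)=R^6U$. Let $\sigma$ and $\mu$ be the radial and angular components of the momentum, multiplied by $R^3$. Away from the planes, $P=R^6(L-z)$ belongs to Melrose's scattering calculus at $t=\infty$ \cite{Melrose}, with principal symbol $p=\sigma^2+|\mu|^2-\tilde U$. Its Hamilton field, multiplied by $t$, is the vector field $\mathsf H$ given by
\begin{equation}\label{flow}
\dot t=-4\sigma t,\qquad\dot\sigma=-4|\mu|^2,\qquad\dot\omega=2\mu,\qquad\dot\mu=4\sigma\mu+\nabla\tilde U ,
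\end{equation}
where the last derivative is covariant. Let WF be the wave front set of $u$, the set of points $(\omega,\sigma,\mu)$ near which $u$ fails to decay faster than every power of $t$. This set is closed, lies in $p=0$, and is invariant under the flow. After rescaling, it is also the semiclassical wave front set of $u_h(\mathbf r,\boldsymbol\rho)=u(\sqrt h\,\mathbf r,\sqrt h\,\boldsymbol\rho)$ as $h\to0$ \cite{Melrose}.

We claim that WF contains no orbit emerging from a pair collision. The rescaled operator $-h^2\Delta-U-h^3z$ maps $r^{1/2}e^{i/(2hr^2)}\alpha$ to $r^{-5/2}e^{i/(2hr^2)}Q\alpha$, where
\[
Q=2ih\partial_r-h^2\big(r^3\partial_r^2+3r^2\partial_r+\tfrac34r+r\Delta_{S^2}+r^3\Delta_\rho\big)-r^3(U_*+h^3z).
\]
The coefficients of $Q$ extend smoothly to $r<0$. If $\alpha$ is a smooth test function with $Q\alpha=O(r^2)$, the corresponding wave on $r>0$ lies in the graph closure of the rescaled $\mathcal D_0$. To see this, truncate in $l$ and subtract the multiples of $f_l^+$ with the same boundary value. The remaining amplitude is $O(r^3)$, and removing its part in $r<\delta$ costs $O(\delta)$ in graph norm.

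For any test function $\beta$ on the extended region, put
\[
\Pi\beta=\zeta(r)\Big[\frac{r}{2ih}\,\beta|_{r=0}+\frac{r^2}{4ih}\,\partial_r\beta|_{r=0}\Big],
\]
so that $\beta-Q\Pi\beta=O(r^2)$. The convergent integral
\[
\mathcal A_h(\beta)=\int_{r>0}u_h\,r^{-1/2}e^{i/(2hr^2)}\,(\beta-Q\Pi\beta)\,dr\,d\hat{\mathbf r}\,d\boldsymbol\rho
\]
defines a distribution that is polynomially bounded in $1/h$. It vanishes for $r<0$ and equals $r^{-1/2}e^{i/(2hr^2)}u_h$ for $r>0$. Moreover $\mathcal A_h(Q\alpha)=0$ for every $\alpha$, because $\alpha-\Pi Q\alpha$ is an admissible amplitude. Thus the transpose of $Q$ annihilates $\mathcal A_h$ across $r=0$.

This transpose has the real principal symbol $2\xi+r^3\xi^2+r|\mathbf l|^2+r^3(|\mathbf p_\rho|^2-U_*)$. Here $\mathbf l$ is the angular momentum of the pair and $\xi$ is its radial momentum minus $r^{-3}$. Along an emerging orbit $\mathbf l$ and $\mathbf p_\rho$ have finite limits and $\xi=O(r)$. The orbit therefore continues as a bicharacteristic into $r<0$, where $\mathcal A_h=0$. Propagation of singularities \cite{Melrose} proves the claim.

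This fixes the past of every orbit in WF. At zero energy and small $r/\rho$, the equations of motion give $d(\mathbf r\cdot\mathbf p_r)/d\tau\le-3r^{-6}$. If $\mathbf r\cdot\mathbf p_r\ge0$, the orbit has emerged from a pair collision, which is now excluded. Otherwise it falls monotonically into one. In both cases this takes a time $O(r^4)$, during which $\boldsymbol\rho$ changes by $O(r)$. On an orbit in WF, a small value of $r/\rho$ can thus never double later, and every backward half-orbit stays in a compact set. Since $\sigma$ decreases strictly along every nonstationary orbit, its backward limit points are fixed points that belong to WF. They have $\mu=0$, $\nabla\tilde U=0$, and $\sigma=\pm\tilde U^{1/2}$.

The third step is to exclude the fixed points with $\sigma>0$, which describe expansion from a triple collision. We use the unit shape vector
\[
\mathbf s=(\rho^2-r^2,\ 2\,\mathbf r\cdot\boldsymbol\rho,\ 2|\mathbf r\times\boldsymbol\rho|)/R^2 .
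\]
Arc lengths on the shape sphere are twice those on $S^5$, measured orthogonally to rotations. We have $\tilde U=8\sum_j(1-\mathbf e_j\cdot\mathbf s)^{-3}$, where the $\mathbf e_j$ are equatorial unit vectors $120^\circ$ apart. This function is strictly convex in $(s_1,s_2)$, and also in the longitude on each equatorial arc between collisions. Its only critical shapes are therefore the equilateral triangle and the three equally spaced collinear chains. Near the pole, $\tilde U=24[1+3(s_1^2+s_2^2)+\dots]$. At a chain, the second derivatives of $\tilde U$ in longitude and latitude are $8451/2$ and $-765/2$. Table~\ref{tab} lists the resulting Hessian eigenvalues $\kappa$ on $S^5$.

\begin{table}
\begin{tabular}{lcccc}
\hline\hline
Shape & $\tilde U$ & positive $\kappa/\tilde U$ & negative $\kappa/\tilde U$ & $\lambda$\\
\hline
Equilateral & 24 & 24 (twice) & none & 1.30\\
Collinear & 129 & $5634/43$ & $-510/43$ (twice) & 3.58\\
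\hline\hline
\end{tabular}
\caption{Parameters of the critical shapes. The remaining Hessian eigenvalues vanish and belong to rotations. The proof requires $\lambda>1$, which is equivalent to $\kappa>16\,\tilde U$.}
\label{tab}
\end{table}

Along a Hessian eigendirection with coordinate $\theta$, the linearized flow is $\dot\theta=2\mu_\theta$, $\dot\mu_\theta=4\sigma\mu_\theta+\kappa\theta$. For $\kappa>0$ its rates are $-4\sigma\lambda$ and $4\sigma(1+\lambda)$, where $\lambda>0$ solves
\begin{equation}
\lambda(1+\lambda)=\kappa/(8\sigma^2).
\end{equation}
For $\sigma>0$, the rates belonging to $\kappa\le0$ have positive real part, apart from zero modes along the manifold of fixed points. This manifold thus has a smooth local center-unstable manifold $\{x=0\}$ \cite{Hirsch}. The function $x$ has one component for each positive $\kappa$, with linear part $\mu_\theta-2\sigma(1+\lambda)\theta$. By invariance, $\mathsf Hx=-\Lambda x$ with a smooth matrix $\Lambda$ that equals $4\sigma\lambda$ at the fixed points.

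Suppose that the largest value $\sigma_*$ of $\sigma$ at a fixed point in WF is positive. Let $\Sigma$ be the connected set of fixed points in $p=0$ containing such a point. On the boundary of a small neighborhood of $\Sigma$, compactness and strict monotonicity keep $\sigma$ on WF below $\sigma_*$ by a fixed amount. Backward orbits in WF that start close to $\Sigma$ cannot reach this boundary. Hence WF lies in $\{x=0\}$ near $\Sigma$.

Pick one component $x_1$, and let $\mathsf H_{x_1}$ be its Hamilton field multiplied by $t$. Put
\[
y=\frac{\mu_\theta+2\sigma\lambda\theta}{2\sigma(1+2\lambda)} .
\]
To linear order, $y$ grows at the rate $4\sigma(1+\lambda)$. At the fixed points, $\mathsf H_{x_1}$ points along the corresponding eigenvector and $\mathsf H_{x_1}y=1$. Since $\lambda>1$, we can choose a constant $c$ with
\[
8\sigma_*<c<4\sigma_*(1+\lambda).
\]
On $\{x=0\}$, the symbol $p'=p-cyx_1$ has the field $\mathsf H'=\mathsf H-cy\mathsf H_{x_1}$. Its linearization differs from that of $\mathsf H$ only in the rate of $y$, which is lowered by $c$ and remains positive. Let $q$ be $y^2$ plus a positive Lyapunov form for the other expanding directions. Near $\Sigma$, both $\mathsf Hq$ and $\mathsf H'q$ are then positive on $\{x=0,\ q>0\}$.

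We need a radial-point estimate, whose proof follows the method of Refs.~\cite{Melrose,Herbst}. Let $\mathcal H_s$ be the space with norm $\|t^sf\|$ in $L^2(R^{-6}d\mathbf r\,d\boldsymbol\rho)$ on $R<1$. An operator of order $\nu$ has a symbol of size $t^\nu$ and maps $\mathcal H_s$ to $\mathcal H_{s-\nu}$. In this notation $u\in\mathcal H_{-3/2}$, and $P-P^*$ has order $-3$. Let $\mathcal P$ be a matrix operator with scalar principal symbol $p$ or $p'$. Suppose that $i(\mathcal P-\mathcal P^*)$ has principal symbol $\Gamma/t$, with $\Gamma>8\sigma$ on $\Sigma$. If $f\in\mathcal H_{-3/2}$ has its wave front set in WF, then
\begin{equation}\label{radial}
\mathcal Pf\in\mathcal H_{s+1}\quad\Longrightarrow\quad f\in\mathcal H_s
\end{equation}
for $s=-1,-\frac12,0,\dots$, microlocally on a small open neighborhood of $\Sigma$ that does not depend on $s$.

To prove this, we may assume by induction that $f\in\mathcal H_{s-1/2}$ there. Let $B$ have the symbol
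\[
\beta=\chi(q)\,\chi_0(x,p)\,t^{s+1/2}(1+\varsigma t)^{-1/2},\qquad\varsigma>0,
\]
where $\chi$ is a decreasing cutoff and $\chi_0$ is a narrow cutoff, both equal to one near zero. Then $2\,{\rm Im}\langle Bf,B\mathcal Pf\rangle$ is the expectation value of an operator with principal symbol $t^{-1}(\mathsf H\beta^2-\Gamma\beta^2)$, with $\mathsf H'$ replacing $\mathsf H$ in the case of $p'$. The factor containing $\varsigma$ makes all these pairings finite. The derivative of $\chi$ contributes a nonpositive term, and that of $\chi_0$ is supported outside WF. On $\Sigma$, the weight has the logarithmic derivative
\[
-4\sigma\Big(2s+1-\frac{\varsigma t}{1+\varsigma t}\Big)\le8\sigma<\Gamma .
\]
The sharp G\aa rding inequality now bounds $\|t^{-1/2}Bf\|$ by $C\|t^{1/2}B\mathcal Pf\|$ plus terms controlled by the induction hypothesis, uniformly in $\varsigma$. Letting $\varsigma\to0$ gives Eq.~(\ref{radial}).

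We apply this estimate twice. Let $X$, $Y$, and $\mathcal L$ be quantizations of $x$, $y$, and $\Lambda/t$. Then $[P,X]-i\mathcal LX$ has order $-2$, with some principal symbol $e/t^2$. Adding a term $x'/t$ to the symbol of $X$ changes $e$ by $-i(\mathsf H+4\sigma+\Lambda)x'$. We choose $x'$ to cancel $e$ on $\{x=0\}$ by integrating along backward orbits. The integral converges with all derivatives, because the backward flow has bounded derivatives there and $4\sigma+\Lambda$ has positive real part. What remains of $e$ is a multiple of $x$, which we absorb into $\mathcal L$ as a lower-order term. Since $Pu=0$, we arrive at
\begin{equation}\label{pair}
(P-i\mathcal L)\,Xu=Eu,\qquad(P-cYX_1)\,u=-cYX_1u
\end{equation}
near $\Sigma$, where $E$ has order $-3$.

On $\Sigma$, the first operator on the left has $\Gamma=8\sigma\lambda$. The second has $\Gamma=c$, because $i[X_1,Y]$ has the symbol $1/t$ there. Both values exceed $8\sigma$. If $u\in\mathcal H_s$ near $\Sigma$, the first equation therefore gives $Xu\in\mathcal H_{s+2}$, and the second then gives $u\in\mathcal H_{s+1}$. Starting from $s=-\frac32$, we find that $\Sigma$ does not meet WF, a contradiction. Every orbit in WF thus starts from fixed points with negative $\sigma$, and monotonicity yields
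\begin{equation}\label{inward}
\sigma\le-\sqrt{24}\quad\text{on WF}.
\end{equation}

The fourth step compares this inward motion with the outward flux that a nonzero $u$ would require. For small $\delta$, let $\tilde R^2$ be obtained from $\rho^2+r^2$ by multiplying $r^2$ with a smooth step in $r/(\delta R)$ near each plane. We arrange that $\tilde R=\rho$ for $r<\delta R$, and $\tilde R=R$ when all $r_j\ge2\delta R$. Choose a smooth $\beta\ge0$, supported in $(\frac12,4)$ and positive on $[1,2]$, such that the cutoff defined by $\chi^2=\int_0^{\tilde R/\epsilon}\beta^2$ is smooth and rises from zero to one. By the first step, Eq.~(\ref{flux}) gives ${\rm Im}\langle\chi u,L\chi u\rangle\le0$. A cutoff at large $\tilde R$ can be removed here by the integrability noted after Eq.~(\ref{tube2}). Hence
\begin{equation}\label{balance}
\gamma\|\chi u\|^2\le\int\nabla\chi^2\cdot{\rm Im}(\bar u\nabla u).
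\end{equation}

We split the integral with the square of a smooth angular cutoff, which vanishes when some $r_j<2\delta R$ and equals one when all $r_j>3\delta R$. In the cones $r<4\delta R$, Eq.~(\ref{tube2}) gives $\|u\|\le C\delta^{3/2}n$ and $\|\nabla_\rho u\|\le C\epsilon^{-3}n$. The gradient $\nabla_r\tilde R$ is $O(\delta)$ there and vanishes for $r<\delta R$. For $\delta R<r<3\delta R$, interior estimates give $\|\nabla u\|\le C\delta^{-3/2}\epsilon^{-3}n$. The cones thus contribute at most $C\delta\epsilon^{-4}n^2$. Outside them, Eq.~(\ref{inward}) and G\aa rding's inequality make the radial current negative, up to an error smaller than every power of $\epsilon$.

Set $\epsilon=2^{-k}$, and let $M_k$ be $2^{4k}$ times the squared norm of $u$ on $\epsilon<R<2\epsilon$. We have shown that
\begin{equation}\label{final}
\gamma\|\chi u\|^2\le-c_0M_k+C\delta\max_{|i|\le4}M_{k+i}+o(1)\qquad(k\to\infty),
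\end{equation}
where $c_0>0$ and $C$ do not depend on $\delta$. If $u\ne0$, the left side stays bounded away from zero, and so must $M_j$ along a subsequence. For each such $j$, choose $k$ to maximize $2^{-5|k-j|}M_k$. Because $M_k\le2^{4k}\|u\|^2$, the maximum exists and $k\to\infty$ with $j$. At these $k$ we have $M_{k+i}\le2^{5|i|}M_k$. For $2^{20}C\delta<c_0$, the right side of Eq.~(\ref{final}) is then at most $o(1)$. This contradiction proves Eq.~(\ref{unique}) and completes the proof of Eq.~(\ref{main}).

We now return to Efimov physics. The reflection amplitude that defines $a_-$ and $\eta_-$ is read from matrix elements of the propagator between incoming and outgoing wave packets at $r_{\rm vdW}\ll R\ll|a|$. By Eq.~(\ref{main}), the field averages of these matrix elements are universal in both phase and modulus. The same holds for trimer spectral functions at any fixed energy resolution, which are linear in the propagator. The averaging can also be made to vanish in the limit. Since Eq.~(\ref{complex}) is locally uniform, a Lorentzian whose width shrinks slowly enough with $N$ gives $T_{w(b)}(\tau)\psi$ itself for almost every $b$. Any two resonances then give the same amplitudes at the same $a/\bar a$, whatever their closed channels and three-body forces. One family $T_w$ covers both signs of $a$, as well as small $|a|$, where zero-range theory fails.

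Probabilities need a separate comment. Let $\|\psi\|=1$, let $\vartheta\ge0$ be normalized, and put
\[
p_\infty=1-\int\vartheta(b)\,\|T_{w(b)}(\tau)\psi\|^2\,db .
\]
By Eq.~(\ref{main}), the difference between the exact and the universal state tends weakly to zero in $L^2(\vartheta\,db)$. Its mean squared norm therefore tends to $p_\infty$. The averaged probability of any fixed outcome thus lies asymptotically between its universal value and that value plus $p_\infty$. The number $p_\infty$ depends on the van der Waals tail alone, and we interpret it as the probability of collapse through infinitely many pair collisions. We have not shown that it vanishes. For ${\rm Im}\,b<0$, as with decaying closed channels, Eq.~(\ref{complex}) makes all such probabilities universal without averaging.

Our result identifies a limit in which the constancy observed in Ref.~\cite{Berninger} is exact, and it extends this constancy to other species and to the decay parameter. It also shows that, in averaged amplitudes, the residual short-range dependence left open in Ref.~\cite{Wang} disappears. We obtain neither the numerical value of the 3BP nor a rate of convergence, so we cannot judge the small difference between cesium resonances hinted at in Ref.~\cite{Berninger}. The limit $N\to\infty$ is taken at finite time, and we do not claim that it commutes with the zero-energy limit. Resonances of intermediate strength, such as those in $^{39}$K and $^7$Li \cite{Chapurin}, are not described by Eq.~(\ref{B}).

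Whether the field average can be dropped in the mean-square sense is now a question about the pure $r^{-6}$ potential, namely whether $p_\infty=0$. Settling it, and estimating the corrections for real atoms, are the natural next steps.

\begin{thebibliography}{99}
\bibitem{Gao} B. Gao, Phys. Rev. A \textbf{64}, 010701(R) (2001).
\bibitem{Soldan} P. Sold\'an, M. T. Cvita\v{s}, and J. M. Hutson, Phys. Rev. A \textbf{67}, 054702 (2003).
\bibitem{Efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
\bibitem{Braaten} E. Braaten and H.-W. Hammer, Phys. Rep. \textbf{428}, 259 (2006).
\bibitem{DIncao} J. P. D'Incao, C. H. Greene, and B. D. Esry, J. Phys. B \textbf{42}, 044016 (2009).
\bibitem{Berninger} M. Berninger \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 120401 (2011).
\bibitem{Wang} J. Wang, J. P. D'Incao, B. D. Esry, and C. H. Greene, Phys. Rev. Lett. \textbf{108}, 263001 (2012).
\bibitem{Naidon} P. Naidon, S. Endo, and M. Ueda, Phys. Rev. A \textbf{90}, 022106 (2014); R. Schmidt, S. P. Rath, and W. Zwerger, Eur. Phys. J. B \textbf{85}, 386 (2012).
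\bibitem{WangJulienne} Y. Wang and P. S. Julienne, Nat. Phys. \textbf{10}, 768 (2014).
\bibitem{Odell} D. Odell, A. Deltuva, J. Bonilla, and L. Platter, arXiv:1903.00034; D. Odell, A. Deltuva, and L. Platter, Phys. Rev. A \textbf{104}, 023306 (2021).
\bibitem{Ohishi} Y. Ohishi, K. Oi, and S. Endo, arXiv:2601.19517.
\bibitem{Chapurin} R. Chapurin \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 233402 (2019); J. van de Kraats \emph{et al.}, Phys. Rev. Lett. \textbf{132}, 133402 (2024).
\bibitem{Kersbergen} P. J. P. Kersbergen \emph{et al.}, arXiv:2612.35820.
\bibitem{Nelson} E. Nelson, J. Math. Phys. \textbf{5}, 332 (1964).
\bibitem{McGehee} R. McGehee, Invent. Math. \textbf{27}, 191 (1974).
\bibitem{Herbst} I. Herbst and E. Skibsted, arXiv:0710.0594; A. Hassell, R. Melrose, and A. Vasy, Anal. PDE \textbf{1}, 127 (2008).
\bibitem{Case} K. M. Case, Phys. Rev. \textbf{80}, 797 (1950). For limit-circle theory see J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators} (Springer, 1987). We use that, in each partial wave, the maximal domain is spanned by $\zeta f_l^\pm$ and the graph closure of $C_c^\infty(0,\infty)$.
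\bibitem{examples} Equation~(\ref{B}) holds if the regular zero-energy solutions converge to $f_l^++wf_l^-$, in $L^2$ near the origin and with their derivatives away from it. This is because the cut-off limits and $C_c^\infty$ span a core of $L_w^{(2)}$.

Take $V_N=\varepsilon^6r^{-12}-r^{-6}$ and $V_N'=\varepsilon^{-4}v(r/\varepsilon)$, with a smooth bump $v\ge0$ inside the well. The WKB formula for a simple turning point [F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic, 1974)], matched to $f_l^\pm$ at $r=\varepsilon^{1/2}$, gives $w=-\exp[i(C_1\varepsilon^{-2}+\pi/2-C_2b)]+o(1)$ for each $l$, with $C_2>0$. A sequence $\varepsilon\to0$ with fixed phase thus satisfies Eq.~(\ref{B}).

For Feshbach resonances, use such cores with different phases for the singlet and triplet potentials. Their limit is a unitary reflection matrix $\mathsf S$, as in T. M. Hanna, E. Tiesinga, and P. S. Julienne, arXiv:0903.0884. Then take diagonal $Z_N\propto\mathcal E$ and $Z_N'\propto\mathcal E^{2/3}$, with $\mathcal E\to\infty$. The decaying solution in a closed channel with threshold $E_c$ has vanishing norm at fixed amplitude $A^\pm$. Its WKB phase $\Theta_c$ is linear in $E_c^{1/3}$, hence asymptotically linear in $b$, and independent of $l$. Eliminating the closed channels gives $w=\mathsf S_{00}+\mathsf S_{0c}(e^{-i\Theta}-\mathsf S_{cc})^{-1}\mathsf S_{c0}$. A diagonal subsequence satisfies Eq.~(\ref{B}), with a series of resonances in one entrance channel.
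\bibitem{analysis} J. B. Garnett, \emph{Bounded Analytic Functions} (Academic, 1981); T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~IX.
\bibitem{Ikebe} T. Ikebe and Y. Sait\=o, J. Math. Kyoto Univ. \textbf{12}, 513 (1972).
\bibitem{Melrose} R. B. Melrose, in \emph{Spectral and Scattering Theory}, edited by M. Ikawa (Dekker, 1994), p.~85; S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances} (AMS, 2019), Appendix~E. We use the symbol calculus, the sharp G\aa rding inequality, and the following theorem. For a polynomially bounded solution of an equation with real principal symbol, the wave front set lies in the characteristic set and is a union of bicharacteristics.
\bibitem{Hirsch} M. W. Hirsch, C. C. Pugh, and M. Shub, \emph{Invariant Manifolds} (Springer, 1977). The local center-unstable manifold contains all points whose backward orbits remain near the normally hyperbolic manifold of fixed points. The conserved quantity $p$ enters as a parameter.
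\end{thebibliography}

\end{document}
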